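\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\e{\varepsilon}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Developability of flat isometric immersions]
{A short proof of the developability of $c^{1,2/3}$ flat isometric immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary and self-contained proof of the theorem of De Lellis and
Pakzad that isometric immersions of class $c^{1,2/3}$ from a plane domain into
$\R^3$ are developable. One application of the divergence theorem on a half-disk
shows that every half-circle contains a point whose distance from the center is
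preserved by the immersion. The rulings are then found by convexity. The proof
needs no degree theory, no weak second fundamental form, and neither of the
structure theorems of Pogorelov and Korobkov.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}

Let $\Omega\subset\R^2$ be a domain. A map $u\in C^1(\Omega,\R^3)$ is an isometric
immersion if $(\nabla u)^T\nabla u=I$. When $u$ is of class $C^2$, Hartman and
Nirenberg \cite{HN} showed that its image consists of planar pieces and of
straight segments along which the tangent plane is constant. In the class $C^1$
this fails: the constructions of Nash \cite{Nash} and Kuiper \cite{Kuiper} fit a
flat disk isometrically into an arbitrarily small ball. Such flexibility persists
in $C^{1,\alpha}$ for $\alpha<1/5$ \cite{DIS}. It is therefore natural to ask
which H\"older conditions on $\nabla u$ force the segments to exist.

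\subsection{Recent developments}

For positively curved surfaces, rigidity in $C^{1,\alpha}$ with $\alpha>2/3$ is
due to Borisov. Conti, De Lellis and Sz\'ekelyhidi \cite{CDS} reproved it using a
commutator estimate of the type introduced in \cite{CET}. The flat case was
settled in the little H\"older class $c^{1,2/3}$ by De Lellis and Pakzad
\cite{DP}. They construct a distributional second fundamental form, write it as
the Hessian of a very weak solution $v$ of the degenerate Monge--Amp\`ere
equation, and transfer developability from $v$ to $u$. The developability of $v$
is obtained as in Lewicka and Pakzad \cite{LP}, from degree formulas, a
perturbation argument of Kirchheim, and Korobkov's theorem on $C^1$ functions
whose gradient range has empty interior \cite{Kor, Kor2}.

Li, Pakzad and Schikorra \cite{LPS} adapted this scheme to fractional Sobolev
spaces. Pakzad \cite{Pak} and Newell and Nguyen \cite{NN} treat nonnegative
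curvature by writing the surface as a graph and applying degree formulas, after
which the geometric conclusions come from Pogorelov's theory of surfaces of
bounded extrinsic curvature \cite{Pog}. In all the proofs of developability at
this regularity that are known to us, the segments are ultimately supplied by a
structure theorem for $C^1$ surfaces. Here we construct them directly.

\subsection{The main result}

We use the notion of developability from \cite{DP}.

\begin{definition}\label{defdev}
Let $u\in C^1(\Omega,\R^3)$. A point $x\in\Omega$ is \emph{flat} if $u$ is affine
near $x$. The map $u$ is \emph{developable} if every non-flat point $x$ lies on a
line $L$ such that $\nabla u$ is constant on the connected component of
$L\cap\Omega$ containing $x$.
\end{definition}

The following is \cite[Theorem 1]{DP}. The spaces $c^{1,\alpha}$ are recalled in
Section \ref{toolbox}.

\begin{theorem}\label{main}
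Let $\Omega\subset\R^2$ be a domain and let $2/3\le\alpha<1$. Every isometric
immersion $u\in c^{1,\alpha}(\Omega,\R^3)$ is developable. The same holds for
every isometric immersion which is locally of class $C^{1,\alpha}$ with
$\alpha>2/3$.
\end{theorem}

The proof is built on the tangent maps
$$
T_x(y):=u(x)+\nabla u(x)(y-x),\qquad x\in\Omega,\ y\in\R^2,
$$
each of which preserves distances. Fix a disk centered at $x_0$. We show that
every closed half of its boundary circle contains a point $x$ with
$T_x(x_0)=u(x_0)$. For such a point $|u(x)-u(x_0)|=|x-x_0|$, so $u$ maps the
radius $[x_0,x]$ onto a segment. Since these radii occur in every half-disk,
either two of them form a diameter, or three of them span a triangle around $x_0$
on which $u$ is affine. To find $x$, we apply an exact integral identity (Lemma
\ref{identity}) to a mollification of $u$. The error term is of the order of the
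Gauss curvature, tested against a function of the gradient, and it tends to zero
in the class $c^{1,2/3}$.

Several ingredients are borrowed, although all are proved below. Lemma
\ref{moll} is the commutator estimate of \cite{CET, CDS}. The integration by
parts in Lemma \ref{gauss} comes from \cite{CDS}, and a close variant appears in
\cite[Appendix I]{DP}. For $x_0=0$ the map $x\mapsto T_x(x_0)$ is, up to sign,
the Legendre transform of $u$, whose use in this subject is classical \cite{HN}.
The facts in Section \ref{prelim} are of a familiar kind (compare
\cite[Section 2]{DP} and \cite{Sab}), and we claim no novelty for them. What we
have not found in the literature is the use of the half-disk identity to produce
the segments. The argument does not lower the exponent $2/3$, and it bypasses
rather than reproves the result on the scalar Monge--Amp\`ere equation
\cite[Theorem 2]{DP}.

Section \ref{prelim} reduces developability to the existence of straight
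diameters. Section \ref{toolbox} contains the mollification estimates, and
Section \ref{halfdisk} the half-disk argument. Theorem \ref{main} is deduced in
Section \ref{proof}. Appendix \ref{besov} records a side result under an
integral condition on $\nabla u$.

\section{Preliminaries: Straight segments}\label{prelim}

In this section $u\in C^1(\Omega,\R^3)$ is any isometric immersion. We call a
closed segment $S\subset\Omega$ \emph{straight} if $u|_S$ is affine. In that case
$u=T_z$ on $S$ for every $z\in S$. The interior of a segment always means its
relative interior.

\begin{lemma}\label{segments}
\leavevmode
\begin{itemize}
\item[(i)] If $[a,b]\subset\Omega$ and $|u(a)-u(b)|=|a-b|$, then $[a,b]$ is
straight.
\item[(ii)] If $u=T_z$ on a set $E$ with $\conv E\subset\Omega$, then $u=T_z$ on
$\conv E$.
\item[(iii)] Let $S$ be a straight segment with a non-flat point in its interior.
Then every straight segment whose interior meets $S$ lies on the same line as
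$S$. In particular, no point of $S$ is flat.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The restriction of $u$ to $[a,b]$ is a unit speed curve whose length equals
the distance between its endpoints.

(ii) If $u=T_z$ at two points $a,b\in\conv E$, then $|u(a)-u(b)|=|a-b|$. By (i),
$u$ is affine on $[a,b]$, and so $u=T_z$ there. Thus the subset of $\conv E$ on
which $u=T_z$ is convex.

(iii) Suppose that $z\in S$ is interior to a straight segment $S'$ transversal to
$S$. Shorten $S'$ around $z$ so that $\conv(S\cup S')\subset\Omega$. By (ii),
$u=T_z$ on this convex set. It contains two triangles with base $S$, one on each
side, so all interior points of $S$ are flat, a contradiction. The last claim
follows because short segments through a flat point are straight in every
direction.
\end{proof}

\begin{proposition}\label{ruled}
Assume that every closed disk in $\Omega$ with a non-flat center has a straight
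diameter. Then $u$ is developable.
\end{proposition}

\begin{proof}
Let $x$ be non-flat, let $L$ be the line containing a straight diameter centered
at $x$, and let $l$ be the component of $L\cap\Omega$ containing $x$.

\emph{Step 1: $u$ is affine on $l$.} Let $J\subset l$ be the largest open interval
containing $x$ on which $u=T_x$, and let $y\in\overline J\cap l$. By continuity,
$y$ belongs to a straight segment $S\subset l$ which has $x$ in its interior.
Lemma \ref{segments}(iii) gives:
\begin{equation}\label{online}
\text{$y$ is non-flat, and every straight segment centered at $y$ lies on $L$.}
\end{equation}
By assumption there is such a segment $S'$. Since $u=T_y$ on $S\cup S'$, the map
$u$ is affine on $S\cup S'$, and so $y\in J$. Hence $J$ is open and closed in
$l$. We conclude that $J=l$ and that \eqref{online} holds for all $y\in l$.

\emph{Step 2: $\nabla u$ is locally constant on $l$.} Fix $y\in l$. Choose
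coordinates in which $y=0$ and $L$ is the $x_1$-axis, and choose $R>0$ with
$\overline B(0,4R)\subset\Omega$. By Step 1, $\partial_1u$ is constant on $l$.

There are non-flat points $y_k\notin L$ converging to $0$. Otherwise $\nabla u$
would be constant on each of two open half-disks at $0$, hence by continuity on
the whole disk, contrary to \eqref{online}. Let $S_k$ be a straight diameter of
$\overline B(y_k,2R)$. A subsequence converges to a straight segment centered at
$0$, which lies on $L$ by \eqref{online}. So, for large $k$, $S_k$ contains the
graph of an affine function $d_k$ over $[-R,R]$, and
$m_k:=\max_{[-R,R]}|d_k|$ is positive and tends to $0$. Along a further
subsequence, $d_k/m_k$ converges to an affine function $d\not\equiv0$. The maps
$$
t\longmapsto\frac{u(t,d_k(t))-u(t,0)}{m_k}
=\frac{d_k(t)}{m_k}\int_0^1\partial_2u(t,s\,d_k(t))\,ds
$$
are affine on $[-R,R]$, and so is their limit $V(t)=d(t)\,\partial_2u(t,0)$. As
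$|\partial_2u|=1$, we have $|V|^2=d^2$ as polynomials in $t$. If $d$ is constant,
then so is $V$. If not, then $V$ vanishes at the zero of $d$. In both cases
$V=d\,\xi$ for a fixed vector $\xi$. Therefore $\partial_2u(t,0)=\xi$ wherever
$d(t)\ne0$, and by continuity on all of $[-R,R]$.

Since $l$ is connected, $\nabla u$ is constant on $l$.
\end{proof}

\section{A mollification toolbox}\label{toolbox}

\subsection{Little H\"older spaces}

For a compact set $K\subset\Omega$ put
$$
\omega_K(r):=\sup\{|\nabla u(x)-\nabla u(y)|:\ x,y\in K,\ |x-y|\le r\}.
$$
The only regularity we need beyond $C^1$ is
\begin{equation}\label{hyp}
\omega_K(r)=o(r^{2/3})\quad\text{as $r\to0$, for every compact $K\subset\Omega$.}
\end{equation}
This is clear if $u$ is locally $C^{1,\alpha}$ with $\alpha>2/3$. By definition,
$u\in c^{1,\alpha}(\Omega,\R^3)$ means that $u\in C^1$ and that every point is
the center of a closed disk $U\subset\Omega$ on which $\nabla u$ is a
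$C^{0,\alpha}$-limit of maps $f\in C^1(U)$. For each such $f$,
$$
\omega_U(r)\le[\nabla u-f]_{C^{0,\alpha}(U)}\,r^\alpha+\|\nabla f\|_{C^0(U)}\,r,
$$
and hence $\omega_U(r)=o(r^\alpha)$. Covering $K$ by the interiors of finitely
many such disks, we obtain \eqref{hyp} whenever $\alpha\ge2/3$.

\subsection{The commutator estimate}

Fix $\phi\in C_c^\infty(B(0,1))$ with $\phi\ge0$ and $\int\phi=1$, and write
$f_\e:=f*\phi_\e$, where $\phi_\e(x)=\e^{-2}\phi(x/\e)$. For a smooth
$\R^3$-valued map $w$ we consider the functions
$$
\beta_w:=\max_{i,j}|\partial_{ij}w|,\qquad
\gamma_w:=\max_{i,j,k}|\partial_{ij}w\cdot\partial_kw|.
$$
Constants denoted by $C$ never depend on $\e$.

\begin{lemma}\label{moll}
Let $u\in C^1(\Omega,\R^3)$ be an isometric immersion, let $K\subset\Omega$ be
compact, and suppose that $B(x,\e)\subset K$. Then
$$
\beta_{u_\e}(x)\le C\,\frac{\omega_K(\e)}{\e},\qquad
\gamma_{u_\e}(x)\le C\,\frac{\omega_K(\e)^2}{\e}.
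$$
\end{lemma}

\begin{proof}
Put $\omega=\omega_K(\e)$ and $P:=\nabla u-\nabla u(x)$. Since $|P|\le\omega$ on
$B(x,\e)$, differentiating the kernel gives
\begin{equation}\label{three}
|P_\e(x)|\le C\omega,\qquad |\nabla P_\e(x)|\le C\omega/\e,\qquad
|\nabla(P^TP)_\e(x)|\le C\omega^2/\e.
\end{equation}
The second inequality is the bound on $\beta_{u_\e}$. Let
$g:=(\nabla u_\e)^T\nabla u_\e$. The expression $G_\e^TG_\e-(G^TG)_\e$ does not
change when a constant matrix is subtracted from $G$. Taking $G=\nabla u$, we
find
$$
g-I=P_\e^TP_\e-(P^TP)_\e,
$$
so $|\nabla g(x)|\le C\omega^2/\e$ by \eqref{three}. It remains to note that
$$
2\,\partial_{ij}u_\e\cdot\partial_ku_\e
=\partial_ig_{jk}+\partial_jg_{ik}-\partial_kg_{ij}.\qedhere
$$
\end{proof}

\section{The Gauss equation on a half-disk}\label{halfdisk}

Fix $R>0$ and let
$$
D:=\{|x|<R,\ x_2>0\},\qquad \Gamma:=\{|x|=R,\ x_2\ge0\}.
$$
For a map $w:\overline D\to\R^3$ and a field $M$ of symmetric $3\times3$
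matrices, we define
$$
Y_w:=w-x_1\partial_1w-x_2\partial_2w,\qquad
Q_M(w):=M\partial_{11}w\cdot\partial_{22}w-M\partial_{12}w\cdot\partial_{12}w.
$$

\subsection{An integral identity}

\begin{lemma}\label{identity}
Let $w\in C^\infty(\overline D,\R^3)$, and let $F\in C^\infty(\R^3)$ vanish on a
neighborhood of $Y_w(\Gamma\cup\{0\})$. Then
$$
\int_{-R}^R\frac{F(Y_w(t,0))}{t^2}\,dt=-\int_DQ_M(w)\,dx,
\qquad\text{where}\quad M:=x_2\,\nabla^2F(Y_w).
$$
\end{lemma}

\begin{proof}
Write $Y=Y_w$ and $H=\nabla^2F(Y)$. We have
$\partial_iY=-x_1\partial_{1i}w-x_2\partial_{2i}w$, and therefore
$$
\begin{aligned}
\partial_1\big(\nabla F(Y)\cdot\partial_{12}w\big)
-\partial_2\big(\nabla F(Y)\cdot\partial_{11}w\big)
&=H\partial_1Y\cdot\partial_{12}w-H\partial_2Y\cdot\partial_{11}w\\
&=Q_M(w),
\end{aligned}
$$
the terms containing $x_1$ cancelling by the symmetry of $H$. Integrate over $D$.
The arc $\Gamma$ contributes nothing. On the diameter
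$\partial_1Y=-t\,\partial_{11}w$, and $f(t):=F(Y(t,0))$ vanishes near $0$ and
near $\pm R$. Hence
$$
\int_DQ_M(w)\,dx=\int_{-R}^R\big(\nabla F(Y)\cdot\partial_{11}w\big)(t,0)\,dt
=-\int_{-R}^R\frac{f'(t)}{t}\,dt=-\int_{-R}^R\frac{f(t)}{t^2}\,dt.\qedhere
$$
\end{proof}

\subsection{The curvature term}

\begin{lemma}\label{gauss}
Let $w\in C^\infty(\overline D,\R^3)$ satisfy $|\partial_1w|,|\partial_2w|\le1$
and $|\partial_1w\times\partial_2w|\ge1/2$. Let $M$ be a $C^1$ field of symmetric
matrices on $\overline D$ which vanishes on $\partial D$. Then, with an absolute
constant $C$,
$$
\Big|\int_DQ_M(w)\,dx\Big|\le C\int_D\gamma_w\big(\beta_w|M|+|\nabla M|\big)\,dx.
$$
\end{lemma}

\begin{proof}
Write $\beta=\beta_w$ and $\gamma=\gamma_w$. The unit normal
$N=\partial_1w\times\partial_2w/|\partial_1w\times\partial_2w|$ satisfies
$|\nabla N|\le C\beta$. Split $\partial_{ij}w=A_{ij}N+\tau_{ij}$ into its normal
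and tangential parts, so that $|A_{ij}|,|\tau_{ij}|\le\beta$. The tangent basis
$\partial_1w,\partial_2w$ is uniformly nondegenerate and
$|\tau_{ij}\cdot\partial_kw|\le\gamma$, so we also have
$|\tau_{ij}|\le C\gamma$. With $\psi:=MN\cdot N$, expanding gives
$$
|Q_M(w)-\psi\det A|\le C|M|\beta\gamma,\qquad |Q_I(w)-\det A|\le C\beta\gamma.
$$
Thus $|Q_M(w)-\psi\,Q_I(w)|\le C|M|\beta\gamma$. Finally,
$$
Q_I(w)=\partial_1(\partial_1w\cdot\partial_{22}w)
-\partial_2(\partial_1w\cdot\partial_{12}w),
$$
and $\psi=0$ on $\partial D$. Integration by parts yields
$$
\Big|\int_D\psi\,Q_I(w)\,dx\Big|\le C\int_D\gamma\,|\nabla\psi|\,dx
\le C\int_D\gamma\big(\beta|M|+|\nabla M|\big)\,dx.\qedhere
$$
\end{proof}

\subsection{A distinguished point on every half-circle}

\begin{proposition}\label{key}
Let $u\in C^1(\Omega,\R^3)$ be an isometric immersion satisfying \eqref{hyp}, and
let $\overline B(x_0,R)\subset\Omega$. Then every closed half of the circle
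$\partial B(x_0,R)$ contains a point $x$ with $T_x(x_0)=u(x_0)$.
\end{proposition}

\begin{proof}
After rigid motions we may assume that $x_0=0$, that $u(0)=0$, and that the
half-circle is $\Gamma$. Then $T_x(0)=Y_u(x)$, and $Y_u$ is continuous with
$Y_u(0)=0$. Suppose that $Y_u$ has no zero on $\Gamma$, so that
$|Y_u|\ge4\delta$ on $\Gamma$ for some $\delta>0$. Choose a smooth function
$F\ge0$ on $\R^3$ which is supported in $\{\delta\le|y|\le3\delta\}$ and positive
on $\{|y|=2\delta\}$. By the intermediate value theorem, $|Y_u(t,0)|=2\delta$ for
some $t\in(0,R)$, and hence
\begin{equation}\label{positive}
\int_{-R}^R\frac{F(Y_u(t,0))}{t^2}\,dt>0.
\end{equation}

Let $w=u_\e$. As $\e\to0$, we have $\nabla w\to\nabla u$ and $Y_w\to Y_u$
uniformly on $\overline D$. So, for small $\e$, we have $|Y_w|>3\delta$ on
$\Gamma$ and $|Y_w|<\delta$ on a fixed neighborhood of $0$. Moreover
$|\partial_iw|\le1$ and $|\partial_1w\times\partial_2w|\ge1/2$. The field
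$M=x_2\nabla^2F(Y_w)$ vanishes on $\Gamma$ and on the diameter, that is, on all
of $\partial D$. Since $|\nabla Y_w|\le C\beta_w$, it satisfies $|M|\le C$ and
$|\nabla M|\le C(1+\beta_w)$. Lemmas \ref{identity} and \ref{gauss} now give
\begin{equation}\label{bound}
\int_{-R}^R\frac{F(Y_w(t,0))}{t^2}\,dt\le C\int_D\gamma_w(1+\beta_w)\,dx.
\end{equation}
The left-hand side converges to the integral in \eqref{positive}. Let
$K\subset\Omega$ be a compact neighborhood of $\overline D$. By Lemma \ref{moll},
the right-hand side is at most
$$
C\Big(\frac{\omega_K(\e)^2}{\e}+\frac{\omega_K(\e)^3}{\e^2}\Big),
$$
which tends to $0$ by \eqref{hyp}. This contradicts \eqref{positive}.
\end{proof}

\section{Developability: A proof of Theorem \ref{main}}\label{proof}

As shown in Section \ref{toolbox}, either hypothesis of the theorem implies
\eqref{hyp}. By Proposition \ref{ruled}, it suffices to find a straight diameter
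in any closed disk $\overline B(x_0,R)\subset\Omega$ whose center is non-flat.
Consider the compact set
$$
Z:=\{x\in\partial B(x_0,R):\ u(x)=T_{x_0}(x)\}.
$$
By Proposition \ref{key}, each closed half-circle contains a point $x$ with
$T_x(x_0)=u(x_0)$. For this point,
$$
|u(x_0)-u(x)|=|T_x(x_0)-T_x(x)|=|x_0-x|.
$$
By Lemma \ref{segments}(i), the radius $[x_0,x]$ is straight, and so $x\in Z$.
Thus $Z$ meets every closed half-circle. No line can then separate $x_0$ strictly
from $Z$, and therefore $x_0\in\conv Z$.

By Carath\'eodory's theorem, $x_0$ lies either in the interior of a nondegenerate
triangle with vertices in $Z$, or on a segment with endpoints in $Z$. By Lemma
\ref{segments}(ii), $u=T_{x_0}$ on $\conv Z$. The first case is excluded because
$x_0$ is non-flat. In the second case the segment is a straight diameter. This
completes the proof. \qed

\appendix
\renewcommand{\thesection}{\Roman{section}}

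\section{An integral condition on the gradient}\label{besov}

The same proof works when the oscillation of $\nabla u$ is measured in $L^3$. A
remark in \cite[Section 2]{LPS} proposes this borderline class. Unlike the
authors of \cite{LPS}, we assume that $\nabla u$ is continuous.

\begin{proposition}
Let $u\in C^1(\Omega,\R^3)$ be an isometric immersion such that
$$
\|\nabla u(\cdot+h)-\nabla u\|_{L^3(K)}=o(|h|^{2/3})\quad\text{as }h\to0
$$
for every compact $K\subset\Omega$. Then $u$ is developable.
\end{proposition}

\begin{proof}
Condition \eqref{hyp} was used only to show that the right-hand side of
\eqref{bound} tends to $0$. Put
$$
\mu_\e(x):=\Big(\e^{-2}\int_{|h|<\e}|\nabla u(x+h)-\nabla u(x)|^3\,dh\Big)^{1/3}.
$$
By H\"older's inequality, \eqref{three} holds with $\mu_\e(x)$ in place of
$\omega$, and hence so does Lemma \ref{moll}. By Fubini's theorem,
$\|\mu_\e\|_{L^3(D)}=o(\e^{2/3})$. The right-hand side of \eqref{bound} is
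therefore at most
$$
C\int_D\big(\e^{-1}\mu_\e^2+\e^{-2}\mu_\e^3\big)\,dx=o(\e^{1/3})+o(1).\qedhere
$$
\end{proof}

\begin{thebibliography}{99}

\bibitem{CET} P. Constantin, W. E and E. S. Titi,
\emph{Onsager's conjecture on the energy conservation for solutions of Euler's
equation}, Comm. Math. Phys. \textbf{165} (1994), 207--209.

\bibitem{CDS} S. Conti, C. De Lellis and L. Sz\'ekelyhidi Jr.,
\emph{$h$-principle and rigidity for $C^{1,\alpha}$ isometric embeddings},
Nonlinear Partial Differential Equations, Abel Symp. \textbf{7}, Springer, 2012,
83--116.

\bibitem{DIS} C. De Lellis, D. Inauen and L. Sz\'ekelyhidi Jr.,
\emph{A Nash--Kuiper theorem for $C^{1,\frac15-\delta}$ immersions of surfaces in
3 dimensions}, Rev. Mat. Iberoam. \textbf{34} (2018), 1119--1152.

\bibitem{DP} C. De Lellis and M. R. Pakzad,
\emph{The geometry of $C^{1,\alpha}$ flat isometric immersions},
Proc. Roy. Soc. Edinburgh Sect. A (2024); arXiv:2001.11000.

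\bibitem{HN} P. Hartman and L. Nirenberg,
\emph{On spherical image maps whose Jacobians do not change sign},
Amer. J. Math. \textbf{81} (1959), 901--920.

\bibitem{Kor} M. V. Korobkov,
\emph{Properties of the $C^1$-smooth functions with nowhere dense gradient
range}, Sibirsk. Mat. Zh. \textbf{48} (2007), 1272--1284.

\bibitem{Kor2} M. V. Korobkov,
\emph{Properties of $C^1$-smooth mappings with one-dimensional gradient range},
Siberian Math. J. \textbf{50} (2009), 874--886.

\bibitem{Kuiper} N. H. Kuiper,
\emph{On $C^1$-isometric imbeddings I, II},
Indag. Math. \textbf{17} (1955), 545--556, 683--689.

\bibitem{LP} M. Lewicka and M. R. Pakzad,
\emph{Convex integration for the Monge--Amp\`ere equation in two dimensions},
Anal. PDE \textbf{10} (2017), 695--727.

\bibitem{LPS} S. Li, M. R. Pakzad and A. Schikorra,
\emph{Fractional Sobolev isometric immersions of planar domains},
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{25} (2024), 765--809.

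\bibitem{Nash} J. Nash,
\emph{$C^1$ isometric imbeddings}, Ann. of Math. (2) \textbf{60} (1954), 383--396.

\bibitem{NN} I. Newell and L. Nguyen,
\emph{Cartan's and Gauss's equations and rigidity theorems for isometric
embeddings in low Sobolev regularity}, arXiv:2607.02412.

\bibitem{Pak} M. R. Pakzad,
\emph{Convexity of weakly regular surfaces of distributional nonnegative
intrinsic curvature}, arXiv:2206.09224.

\bibitem{Pog} A. V. Pogorelov,
\emph{Extrinsic Geometry of Convex Surfaces},
Transl. Math. Monogr. \textbf{35}, Amer. Math. Soc., 1973.

\bibitem{Sab} I. Kh. Sabitov,
\emph{On the developable ruled surfaces of low smoothness},
Siberian Math. J. \textbf{50} (2009), 919--928.

\end{thebibliography}

\end{document}
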